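\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.55cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A Short Proof of the Sharp Asymptotics for Abelian Covers of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(n)$ be the least number such that every group without $n+1$ pairwise noncommuting elements is a union of at most $h(n)$ abelian subgroups. Answering a question of Erd\H{o}s, Lecomte proved that $\log_2h(n)=n/2+O(\sqrt n\,(\log(n+2))^3)$, and later found $h(n)$ exactly. We give a short elementary proof that
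\[
h(n)=2^{\lfloor(n-1)/2\rfloor}+1
\]
for all large $n$, which contains the asymptotic formula. The proof rests on one dichotomy. Either the derived subgroup has order at most two, or centralizing $O(n^{2/3})$ elements reduces the largest size of a pairwise noncommuting set by a factor of at least three. No structure theory of $p$-groups or of nilpotent groups is used. The argument also shows that the constant $1/2$ drops to exactly $1/6$ when groups with derived subgroup of order two are excluded.
\end{abstract}

\section{Introduction}

Call a subset of a group $G$ a \emph{clique} if no two distinct elements of it commute. Write $\omega(G)$ for the largest size of a clique and $a(G)$ for the least number of abelian subgroups that cover $G$. For nonabelian $G$, these are the clique number and the chromatic number of the noncommuting graph. Erd\H{o}s \cite{Erdos} asked for the growth of
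\[
h(n)=\sup\{a(G):\omega(G)\le n\}.
\]
B.~H. Neumann \cite{Neumann} showed that a group without infinite cliques has centre of finite index. Pyber \cite{Pyber} bounded that index, and with it $h(n)$, exponentially in $n$. An exponential lower bound, due to Isaacs, comes from extraspecial $2$-groups; see \cite[p.~40]{Bertram}. The base of the exponential was found by Lecomte \cite{L1}, who proved
\begin{equation}\label{eq:asymptotic}
\log_2h(n)=\frac n2+O\!\left(\sqrt n\,(\log(n+2))^3\right).
\end{equation}
He then obtained the exact value of $h(n)$, first for $n\ge63$ \cite{L2} and afterwards for every $n$ \cite{L4}, and solved the corresponding problem for the index of the centre \cite{L3}.

All of these proofs analyse $p$-groups and then treat general groups by a separate argument. In \cite{L1}, one follows alternating forms along a central series of the derived subgroup and estimates their interaction. The shortest earlier route to \eqref{eq:asymptotic} that we know is the part of \cite[Sections 2 and 3]{L2} which produces an abelian subgroup of index at most $8\cdot2^{\omega(G)/2}$. It uses an induction on alternating maps with separate estimates for $p=2$, $p=3$ and $p\ge5$, the Sylow decomposition, the description of groups with $\omega\le4$, a two-branch centralizer descent, and a numerical check.

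We give a proof that needs none of this analysis. It yields the exact value of $h(n)$ for large $n$. The value is not new, and our threshold is far larger than that of \cite{L2}; the contribution is the argument. Neumann's theorem is the only external result used beyond textbook algebra.

The idea is to ask whether every commutator of $G$ is still a commutator in the centralizer of any $O(n^{2/3})$ elements. If some commutator is lost, we obtain a subgroup of index $2^{o(n)}$ whose clique number is at most $n/3$, and we repeat. If none is lost, we can find many pairs of elements, commuting with one another, whose commutators we prescribe freely. Unless $|G'|\le2$, two explicit formulas turn these pairs into a clique with more than $n$ elements. Groups with $|G'|=2$ are described by a symplectic form over $\F_2$.

Several ingredients are borrowed, and are reproved here. Lemma~\ref{lem:classes} is essentially \cite[Lemma 3.1]{Pyber}, and Lemma~\ref{lem:cover} is a weak form of a coset bound in \cite{L2}. Lemma~\ref{lem:binary} is the classical extraspecial computation, as in \cite{Bertram,L1}. Products of cliques from commuting subgroups appear in \cite[Lemma 5.7]{L1}, and Lemma~\ref{lem:lost} is a variant of the first branch of the descent in \cite[Section 3]{L2}. The field norm in Lemma~\ref{lem:kept} is a known source of large partial ovoids in symplectic spaces; see Cooperstein \cite{Cooperstein} and also \cite{Ceria}. What we add is the dichotomy itself: once many elements may be centralized in a single step, the descent applies to every group with $|G'|>2$.

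\section{Statement and finiteness}

This section states the result and explains why infinite groups cause no difficulty.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\[
h(n)=2^{\lfloor(n-1)/2\rfloor}+1.
\]
In particular $\log_2h(n)=n/2+O(1)$, so \eqref{eq:asymptotic} holds and $h(n)^{1/n}\to\sqrt2$.
\end{theorem}

Every group below has finite clique number. Neumann's theorem \cite[Theorem 6]{Neumann} states that if $G$ has no infinite clique, then $G/Z(G)$ is finite. A union of cosets of $Z(G)$ therefore has a \emph{density}, namely the proportion of the cosets that it contains. No further reduction to finite groups is needed.

We put $[x,y]=x^{-1}y^{-1}xy$. A \emph{commutator of} a subgroup $H$ means a single element $[u,v]$ with $u,v\in H$. The commutators of $H$ form a set closed under inversion.

\section{Global estimates}

Two counting arguments show that centralizers have small index and that a large abelian subgroup gives a small cover. Throughout this section, $\omega(G)\le n$.

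\begin{lemma}[Class sizes]\label{lem:classes}
Every element of $G$ has at most $4n^2$ conjugates. Hence $[G:C_G(S)]\le(4n^2)^{|S|}$ for every finite $S\subseteq G$.
\end{lemma}

\begin{proof}
Let $T$ be the set of elements with more than $2n$ conjugates, and take a clique that is maximal inside $T$. The centralizers of its members cover $T$. There are at most $n$ of them, each of density less than $1/(2n)$, so $T$ has density less than $1/2$. Given $g\in G$, we may therefore choose $u\notin T\cup gT^{-1}$. Neither $u$ nor $u^{-1}g$ lies in $T$, so their product $g$ has at most $(2n)^2$ conjugates.
\end{proof}

\begin{lemma}[Cover from one abelian subgroup]\label{lem:cover}
If $A\le G$ is abelian, then $a(G)\le4n^2[G:A]$.
\end{lemma}

\begin{proof}
Fix a coset $gA$ and put $B=A\cap C_G(g)$. By Lemma~\ref{lem:classes}, $gA$ is a union of at most $4n^2$ cosets $guB$ with $u\in A$. Both $g$ and $u$ centralize $B$, so $guB$ lies in the abelian subgroup $\langle gu,B\rangle$.
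\end{proof}

\section{The binary symplectic case}

Groups with derived subgroup of order two supply the lower bound, and they are also where the descent stops.

\begin{lemma}[Derived subgroup of order two]\label{lem:binary}
If $|G'|=2$, then there is an integer $m\ge1$ such that
\[
\omega(G)=2m+1,\qquad a(G)=2^m+1,
\]
and the least index of an abelian subgroup is $2^m$. Every $m\ge1$ occurs.
\end{lemma}

\begin{proof}
The subgroup $G'$ is central, so $[x^2,y]=[x,y]^2=1$ for all $x,y$. Thus $V=G/Z(G)$ is a vector space over $\F_2$, on which commutation induces a nondegenerate alternating form. Let $\dim V=2m$. An extraspecial group $E_m$ of order $2^{1+2m}$ realizes any given $m$.

Cliques correspond to pairwise nonorthogonal subsets of $V$. Take a symplectic basis $e_1,f_1,\ldots,e_m,f_m$ and put $w_i=f_1+\cdots+f_i$, with $w_0=0$. The $2m+1$ vectors
\[
e_i+w_{i-1},\quad e_i+w_i\quad(1\le i\le m),\qquad w_m
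\]
are pairwise nonorthogonal. A set of $2m+2$ pairwise nonorthogonal vectors would have Gram matrix $I+J$, where $J$ is the all-ones matrix. Since $(I+J)^2=I$ in even size, these vectors would be linearly independent, which is impossible.

A subgroup is abelian exactly when its image in $V$ is totally isotropic, and such an image has dimension at most $m$. Hence abelian subgroups have index at least $2^m$, and a cover needs at least $(2^{2m}-1)/(2^m-1)=2^m+1$ of them. To attain both bounds, identify $V$ with $\F_{2^m}^2$ carrying the form $\Tr(xy'-x'y)$. The $2^m+1$ lines over $\F_{2^m}$ are totally isotropic and cover $V$, and their preimages have index $2^m$.
\end{proof}

\section{Commutator descent}

We now prove the dichotomy. The first lemma treats a commutator that is lost on passing to a centralizer, and the second treats groups in which this does not happen.

\subsection{A lost commutator}

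\begin{lemma}[Tripling]\label{lem:lost}
Let $S\subseteq G$ and $x,y\in G$, and suppose that $c=[x,y]$ is not a commutator of $C_G(S)$. Then $K=C_G(S\cup\{x,y\})$ satisfies $\omega(K)\le\omega(G)/3$.
\end{lemma}

\begin{proof}
The elements $x,y,xy$ are distinct, since $c\ne1$. If $s\ne t$ are two of them, then $[s,t]$ is one of $c^{\pm1}$ or $(y^{-1}cy)^{\pm1}$. As $c$ is not a commutator of $K$ and $y$ centralizes $K$, none of these is a commutator of $K$.

Let $Y$ be a clique in $K$. For $s,t\in\{x,y,xy\}$ and $u,v\in Y$ we have
\[
[su,tv]=[s,t][u,v].
\]
This is nontrivial when $s\ne t$, by the previous paragraph, and also when $s=t$ and $u\ne v$. The products $su$ therefore form a clique of size $3|Y|$.
\end{proof}

\subsection{Persistent commutators}

\begin{lemma}[Persistence]\label{lem:kept}
Let $n=\omega(G)$. Suppose that every commutator of $G$ is a commutator of $C_G(S)$ whenever $S\subseteq G$ and $|S|\le8n^{2/3}$. Then $|G'|\le2$.
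\end{lemma}

\begin{proof}
Taking $|S|=1$ shows that all commutators are central, so $[\cdot,\cdot]$ is multiplicative in each variable. Let $c_1,\ldots,c_r$ be any commutators, with repetitions allowed and $r\le4n^{2/3}$. By hypothesis we can choose pairs $x_i,y_i$ one after another, with $[x_i,y_i]=c_i$ and with each pair centralizing all earlier ones. Then
\begin{equation}\label{eq:pairs}
\Bigl[\prod_ix_i^{\alpha_i}y_i^{\beta_i},\ \prod_ix_i^{\gamma_i}y_i^{\delta_i}\Bigr]
=\prod_ic_i^{\alpha_i\delta_i-\beta_i\gamma_i}.
\end{equation}

Suppose first that $c$ and $d$ are nontrivial commutators with $d\ne c^{\pm1}$. Put $q=\lfloor\sqrt n\rfloor+1$, so that $2q\le4n^{2/3}$. Choose $q$ pairs with commutator $c$, followed by $q$ pairs with commutator $d$. For $1\le i\le q$ set
\[
g_i=x_i\,y_1\cdots y_{i-1},\qquad h_i=x_{q+i}\,y_{q+1}\cdots y_{q+i-1}.
\]
By \eqref{eq:pairs}, $[g_i,g_j]=c$ and $[h_i,h_j]=d$ for $i<j$, and each $g_i$ commutes with each $h_j$. The commutator of two different products $g_ih_j$ is thus $c^{\pm1}$, $d^{\pm1}$ or $c^{\pm1}d^{\pm1}$, and is never trivial. This gives a clique of size $q^2>n$, a contradiction.

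So if $G$ is nonabelian, its only nontrivial commutators are $c^{\pm1}$, for some $c=[x,y]$. Since $c^2=[x^2,y]$ is also a commutator, $c$ has order two or three. In the first case $|G'|=2$, and we are done.

Suppose that $c$ has order three. Let $k$ be the least odd integer with $3^k>n$. As $n\ge3$, we have $k\ge3$ and $3^{k-2}\le n$, so $2<3^{2/3}$ gives $2^k\le4n^{2/3}$. Put $F=\F_{3^k}$ and consider the matrix of norms
\[
M_{st}=N_{F/\F_3}(s-t)=\prod_{j=0}^{k-1}\bigl(s^{3^j}-t^{3^j}\bigr)\qquad(s,t\in F).
\]
Its entries lie in $\F_3$ and are nonzero off the diagonal, and $M_{ts}=-M_{st}$ because $k$ is odd. Expanding the product writes $M$ as a sum of $2^k$ matrices of rank at most one over $F$. Rank is unchanged by field extension, so there are functions $\alpha_i,\beta_i:F\to\F_3$ with
\[
M_{st}=\sum_{i=1}^{2^k}\alpha_i(s)\beta_i(t).
\]
Choose $2^k$ pairs with commutator $c$, and put $z_s=\prod_ix_i^{\alpha_i(s)}y_i^{\beta_i(s)}$, reading the exponents in $\{0,1,2\}$. By \eqref{eq:pairs},
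\[
[z_s,z_t]=c^{M_{st}-M_{ts}}=c^{2M_{st}}\ne1\qquad(s\ne t).
\]
This is a clique of size $3^k>n$, again a contradiction.
\end{proof}

\section{Completion of the proof}

It remains to iterate the dichotomy. The clique number falls geometrically, so the total cost is comparable with that of the first step.

\begin{proposition}[Groups with larger derived subgroup]\label{prop:gap}
If $\omega(G)\le n$ and $|G'|>2$, then $G$ has an abelian subgroup of index at most $2^{n/6}(4n^2)^{20n^{2/3}}$. Consequently
\[
\log_2a(G)\le\frac n6+O\!\left(n^{2/3}\log n\right),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Put $G_0=G$. Suppose that $G_j$ has been defined and that $|G_j'|>2$, and write $n_j=\omega(G_j)$. By Lemma~\ref{lem:kept}, some commutator of $G_j$ is not a commutator of $C_{G_j}(S)$, for some $S\subseteq G_j$ with $|S|\le8n_j^{2/3}$. Lemma~\ref{lem:lost} then gives a subgroup $G_{j+1}$ with $\omega(G_{j+1})\le n_j/3$, which is the centralizer in $G_j$ of at most $8n_j^{2/3}+2\le10n_j^{2/3}$ elements.

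Since $1\le\omega(G_j)\le n/3^j$, the process ends at a subgroup $K$ with $|K'|\le2$. At least one step is taken, so $\omega(K)\le n/3$. Also $n_j^{2/3}\le2^{-j}n^{2/3}$, so Lemma~\ref{lem:classes} gives
\[
[G:K]\le\prod_{j\ge0}(4n^2)^{10\cdot2^{-j}n^{2/3}}=(4n^2)^{20n^{2/3}}.
\]
Either $K$ is abelian, or by Lemma~\ref{lem:binary} it has an abelian subgroup of index $2^{(\omega(K)-1)/2}\le2^{n/6}$. This proves the first assertion, and the second follows from Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=\lfloor(n-1)/2\rfloor$, and consider the groups with $\omega(G)\le n$. By Lemma~\ref{lem:binary}, the largest value of $a(G)$ among those with $|G'|\le2$ is $2^m+1$. By Proposition~\ref{prop:gap}, all the others satisfy $a(G)<2^m$ once $n$ is large.
\end{proof}

\section{Immediate consequences}

The same comparison settles the problem for the index of an abelian subgroup. It also shows how far the remaining groups are from being extremal.

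\begin{corollary}[Least index of an abelian subgroup]
For large $n$, every group with $\omega(G)\le n$ has an abelian subgroup of index at most $2^{\lfloor(n-1)/2\rfloor}$, and this bound is best possible.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:binary} with the first assertion of Proposition~\ref{prop:gap}.
\end{proof}

\begin{corollary}[The second exponential rate]
As $n\to\infty$,
\[
\log_2\sup\{a(G):\omega(G)\le n,\ |G'|\ne2\}=\frac n6+O\!\left(n^{2/3}\log n\right).
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:gap} gives the upper bound. For the lower bound, take $G=E_m\times E_1$ with $m=\lfloor(n-3)/6\rfloor$. Then $|G'|=4$ and $a(G)\ge a(E_m)>2^m$. As $E_1$ is a union of three abelian subgroups $A$, and each $E_m\times A$ has clique number $2m+1$, we have $\omega(G)\le3(2m+1)\le n$.
\end{proof}

\end{document}
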